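# Controlled Self-Consistent Strong-Coupling Theory for the Anderson Lattice, Down to the RKKY Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson lattice with a metallic band is expanded around its atomic limit, for any repulsion $U$ in the local-moment regime, including $U=\infty$. Wick's theorem is used without auxiliary particles, and skeleton diagrams define a hierarchy of $\Phi$-derivable approximations. At a sufficiently high level of this hierarchy the exact remainder is shown to have a convergent linked-cluster expansion. This holds in every dimension, uniformly in the volume and in $U$, for small hybridization $V$ and temperatures $T\ge CV^4|\ln V|^3$. Up to the logarithm, this is the RKKY scale at which magnetic order is expected. Throughout this range the self-consistency equations have a unique small solution, the approximations obey explicit error bounds, and the exact free energy is analytic. The RKKY form of the spin correlations follows with a volume-independent error.

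## I. Introduction

The Anderson lattice is the basic model of rare-earth and heavy-fermion metals. At small hybridization $V$ its $f$ orbitals carry local moments, which couple to the band with an exchange of order $V^2$. The band in turn generates the RKKY interaction of order $V^4$ between the moments. One therefore expects a paramagnet of nearly free moments for $T\gg V^4$ [1]. An expansion around the atomic limit should describe this whole range, although $V^2/T$ becomes very large in it.

Many such expansions exist. They use time-ordered diagrams [2], local cumulants [3], or additional fermions with imaginary couplings [4], and can be summed numerically to high order [5]. Brinckmann [6] showed that, for one impurity, Wick's theorem yields $\Phi$-derivable skeleton approximations without auxiliary particles. On the lattice an excluded-volume factor obstructed his linked-cluster expansion, and no error bound was available in either case. The closest recent work is the loop expansion of Vituri and Berg [7], see also [8]. They trace out the $f$ electrons and identify, from individual diagrams, the ratio of the Curie temperature to $T$ as a small parameter. These works do not bound the sum of the omitted diagrams.

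The rigorous results known to us cover other regimes. Ueltschi [9] proved analyticity for arbitrary local interactions when all hopping is small compared with $T$. He reached the exchange scale for the half-filled Hubbard model at large $U$, which has no Fermi surface. The standard fermionic criterion [10] requires the coupling times the $L^1$ norm of the propagator to be small. In a metal this norm is at least of order $1/T$, so the criterion cannot pass $T\sim V^2$. Multiscale methods [11,12] treat weakly interacting itinerant electrons without local moments, and recent algorithms with guaranteed accuracy [13] concern impurity models.

Here we construct a self-consistent strong-coupling theory for the lattice and prove its validity down to $T\sim V^4|\ln V|^3$. The $f$ states are traced out exactly, and the band propagator is estimated in $L^2$ instead of $L^1$. The use of Hadamard's inequality in position space goes back to [12]. The main new step is a *tree theorem*, which combines that inequality with the cancellations produced by self-consistency.

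Section II derives the local vertices. Section III defines the approximations and states the result. The self-consistency equations are solved in Sect. IV, and the remainder is summed in Sect. V. Section VI treats the RKKY correlations, and Sect. VII contains conclusions. Three estimates are proven in Appendices A to C.

## II. Model Hamiltonian and Application of Wick's Theorem

### A. Parameter Range

On a $d$-dimensional discrete torus $\Lambda$ consider

$$H=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\sum_x\big[\varepsilon^f(n^f_x-1)+Un^f_{x\uparrow}n^f_{x\downarrow}\big]+V\sum_{x\sigma}\big(c^\dagger_{x\sigma}f_{x\sigma}+\mathrm{h.c.}\big),\tag{2.1}$$

with $V>0$. The charge gaps $\Delta_0=-\varepsilon^f$ and $\Delta_2=\varepsilon^f+U$ are at least $\Delta>0$, and $U=\infty$ is allowed. The matrix $h$ is Hermitian and translation invariant, has range at most $r$, and includes the chemical potential. We assume that

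$$\frac{\#\{\text{eigenvalues of }h\text{ in }[e-s,e+s]\}}{|\Lambda|}\le\rho s\qquad(|e|\le e_0,\ s\ge T).\tag{2.2}$$

This holds on all sufficiently large tori if the density of states is bounded near the Fermi level. The shape of the Fermi surface is otherwise arbitrary.

We fix a unit of energy and take $T=1/\beta\le1$. Positive constants $C,c$ may change from line to line. They depend on $d,r,\Delta,\rho,e_0$ and the hopping amplitudes, but not on $\Lambda,T,V,U$ or the order of approximation. The range considered is

$$L^2\theta\le c,\qquad\theta:=\beta V^4L,\qquad L:=1+\ln\beta.\tag{2.3}$$

For small $V$ it contains $CV^4|\ln V|^3\le T\le1$. Note that $\beta V^4\le\theta$ and $V^2L\le\sqrt\theta$.

### B. Charge Excursions

In the Dyson series for $Z=\mathrm{Tr}\,e^{-\beta H}$, Wick's theorem applies to the band electrons. We write their average with antiperiodic Grassmann fields of covariance

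$$\langle\psi_{x\sigma}(\tau)\bar\psi_{y\sigma}(0)\rangle_{G^0}=G^0_{xy}(\tau)=T\sum_\omega e^{-i\omega\tau}(-i\omega+h)^{-1}_{xy}.$$

Our Green's functions thus have the sign of $+\langle\mathcal T cc^\dagger\rangle$.

Hybridization events at one site pair up into *excursions*. An excursion $a=(x,\tau,l,\sigma,\sigma',\text{type})$ leaves single occupancy at time $\tau$ and returns at $\tau+l$, with $0<l<\beta$. It carries a bilinear $\psi_a\bar\psi_a$ and an operator $O_a$ on the two singly occupied states:

| Type | $\psi_a$ | $\bar\psi_a$ | $O_a$ | $\Delta_a$ |
|---|---|---|---|---|
| empty | $\psi_{x\sigma'}(\tau+l)$ | $\bar\psi_{x\sigma}(\tau)$ | $f^\dagger_{\sigma'}f_\sigma$ | $\Delta_0$ |
| double | $-\psi_{x\sigma}(\tau)$ | $\bar\psi_{x\sigma'}(\tau+l)$ | $f_{\sigma'}f^\dagger_\sigma$ | $\Delta_2$ |

For a set $S$ of excursions at one site, let $\chi(S)\in\{0,\pm1\}$ be the trace of the time-ordered $O_a$ if the intervals are disjoint on the time circle, and zero otherwise. Then $Z=Z^c\langle\prod_xz_x\rangle_{G^0}$, where $Z^c$ refers to the bare band and

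$$z_x=2+e^{-\beta\Delta_0}+e^{-\beta\Delta_2}+\sum_{n\ge1}\frac1{n!}\int\chi(S)\prod_{a=1}^nV^2e^{-\Delta_al_a}\psi_a\bar\psi_a\,d\tau_a\,dl_a.\tag{2.4}$$

Integrals include sums over spins and types. If an interval crosses $\tau=\beta$, the sign from ordering the $f$ operators cancels the sign from antiperiodicity.

### C. Local Vertices

The self-contraction of an excursion, a tadpole, has total weight of order $\beta V^2$, which may be large. We sum the tadpoles exactly by introducing $\xi_a=\psi_a\bar\psi_a-\langle\psi_a\bar\psi_a\rangle_{G^0}$. Appendix A gives

$$z_x=qe^{\beta E}\sum_{n\ge0}\frac1{n!}\int k(S)\prod_{a=1}^n\xi_a\,d\nu_a,\qquad d\nu_a=V^2e^{-(\Delta_a+E)l}d\tau\,dl,\tag{2.5}$$

with $0\le E\le CV^2$, $q=2+O(V^2+T)$, $k(\emptyset)=1$ and $|k|\le1$. The mass of $\nu$ per site is at most $C\beta V^2$.

The vertices are the cumulants $\kappa(S)$ of $k$. They satisfy

$$|\kappa(S)|\le2^{|S|}|S|!,\tag{2.6}$$

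$$\Big|\sum_\sigma\kappa(S\cup a_{\sigma\sigma})\Big|\le C^{|S|}|S|!\,\big[V^2+T+\mathbf 1(a\text{ overlaps }S)\big]\qquad(S\ne\emptyset).\tag{2.7}$$

The second bound expresses the weakness of charge fluctuations.

The first cumulants add up to $-(\bar\psi,\Sigma_1\psi)-\mathrm{Tr}\,G^0\Sigma_1$. Here $\Sigma_1$ is the local self energy (A3), of Hubbard-I type. The value $\Sigma_1(0)$ is real, and

$$|\Sigma_1(\omega)|\le CV^2,\qquad|\Sigma_1(\omega)-\Sigma_1(0)|\le CV^2|\omega|.\tag{2.8}$$

Let $\hat z_x$ be the series in (2.5), without its prefactor, divided by the exponential of its first cumulant. Its kernels are bounded by $2^{|S|}$, and its cumulants are the $\kappa(S)$ with $|S|\ge2$.

## III. Self-Consistent Approximations

### A. Skeleton-Diagram Expansion

Let $G$ be a dressed band propagator. A diagram of order $n$ consists of $n$ labelled excursions, a partition of them into vertices, and a permutation $\pi$. Each vertex contains at least two excursions, all at one site. Different vertices may share a site, so all lattice sums are unrestricted. The line $a\to\pi(a)$ has the value $A_{a\pi(a)}$, where

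$$A_{ab}=\langle\psi_a\bar\psi_b\rangle_G\quad(a\ne b),\qquad A_{aa}=\langle\xi_a\rangle_G.$$

The weight $\operatorname{sgn}\pi\prod\kappa\prod A$ is integrated with $\prod d\nu/n!$.

For a set $B$ of vertices, let $\mathrm{out}(B)$ count the lines leaving $B$. Equally many lines enter $B$. A *skeleton* has $\mathrm{out}(B)\ge2$ for every nonempty proper $B$. Let $\Phi_K[G]$ be the sum of the skeletons of order at most $K$.

Opening one line $a\to b$, that is, replacing $A_{ab}$ by $\psi_a\bar\psi_b$, gives an *insertion* with entry $b$ and exit $a$. The sum of all insertions of order at most $K$ is written $-(\bar\psi,\Sigma_K[G]\psi)$, so that $\delta\Phi_K=\mathrm{Tr}\,\Sigma_K\delta G$. The approximation of order $K\ge2$ is

$$G=\big[(G^0)^{-1}+\Sigma_1+\Sigma\big]^{-1},\qquad\Sigma=\Sigma_K[G].\tag{3.1}$$

It makes the Luttinger–Ward expression [14]

$$\ln Z_K=\ln Z^c+|\Lambda|(\beta E+\ln q)-\mathrm{Tr}\,G^0\Sigma_1+\ln\det\big[1+G^0(\Sigma_1+\Sigma)\big]-\mathrm{Tr}\,\Sigma G+\Phi_K[G]\tag{3.2}$$

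stationary. The determinant is defined by its Fredholm series.

Self energies are taken independent of spin and invariant under space and time translations, with norm

$$\|\Sigma\|=\sum_ye^{\gamma|y|}\int_0^\beta|\Sigma_{0y}(\tau)|\,d\tau.$$

Here $\gamma\le1$ is a fixed small multiple of $T$ such that $\sum_y|h_{0y}|(e^{\gamma|y|}-1)\le T/4$.

### B. Statement of the Result

**Theorem.** *Assume (2.2) and (2.3), and let $K\ge2$ satisfy $K^2\theta\le c$, with $c$ sufficiently small.*

*(a) Equation (3.1) has exactly one solution with $\|\Sigma\|<T$. It is the limit of the iteration starting from zero, and $\|\Sigma\|\le CT\theta$.*

*(b) The exact partition function and the exact band Green's function $G^{\rm ex}$ satisfy*

$$\frac{|\ln(Z/Z_K)|}{|\Lambda|}+\sup_{\omega,\ |x-y|\le r}\big|G^{\rm ex}_{xy}(\omega)-G_{xy}(\omega)\big|\le(CK^2\theta)^{(K+1)/2}.\tag{3.3}$$

*(c) Let the atomic levels, the hybridization and the hopping amplitudes of range at most $r$ be changed by complex, site-dependent amounts. If all changes are smaller than a radius independent of $\Lambda$, then $Z\ne0$ and $|\Lambda|^{-1}\ln Z$ is bounded uniformly in $\Lambda$. Mixed derivatives of $\ln Z$ with respect to parameters at $x$ and $y$ decay at least as fast as $e^{-\gamma|x-y|/2}$. The radius and the prefactors may depend on $T$ and $V$.*

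*(d) With $J(\omega)=(\Delta_0+i\omega)^{-1}+(\Delta_2-i\omega)^{-1}$, the $f$ spins at $x\ne y$ obey*

$$T\int_0^\beta\langle S^z_x(\tau)S^z_y\rangle\,d\tau=-\frac{V^4}8\sum_\omega J(\omega)^2G^0_{xy}(\omega)G^0_{yx}(\omega)+O\big(L^3\theta^{3/2}+T\theta\big).\tag{3.4}$$

The free energy per site has a thermodynamic limit for real parameters. By (c) and Vitali's theorem this limit is analytic in the couplings, in the amplitude of any periodic magnetic field, and in $T$, since changing $T$ amounts to rescaling $H$. In particular, there is no magnetic order in the range (2.3).

The $f$ Green's function $F$ follows from the usual identity $G^{\rm ex}=G^0+V^2G^0FG^0$.

## IV. Small Parameter and Solution of the Self-Consistency Equations

### A. Dressed Lines

Let $\|\Sigma\|\le T$, define $G$ by the first equation in (3.1), and put $G^1=[-i\omega+h+\Sigma_1(0)]^{-1}$. A dyadic decomposition of the spectrum and (2.2) give

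$$\sum_y|G^1_{0y}(\omega)|^2\le\frac C{|\omega|(1+|\omega|)},$$

and the same bound holds for $G^0$.

Conjugate $G^{-1}$ with the multiplication operator $e^{\gamma|y|}$. The result differs from $(G^1)^{-1}$ by an operator of norm at most $T/4+CV^2|\omega|+T\le|\omega|/2$, because $|\omega|\ge\pi T$. Since $G^1(\omega)$ has operator norm at most $1/|\omega|$, the Neumann series shows that $G$ exists, is holomorphic in $\Sigma$, and obeys

$$\sum_ye^{2\gamma|y|}|G_{0y}(\omega)|^2\le\frac C{|\omega|(1+|\omega|)}.\tag{4.1}$$

We need three consequences:

$$\sum_ye^{2\gamma|y|}\!\int_0^\beta\!|G_{0y}|^2d\tau\le CL,\qquad\sup_\tau|G_{00}-G^0_{00}|\le C(V^2+T)L,\qquad\sup_y\!\int_0^\beta\!|G_{0y}|\,d\tau\le CL.\tag{4.2}$$

The first is Parseval's identity applied to (4.1). The second follows from $G-G^0=-G^0(\Sigma_1+\Sigma)G$ and the Cauchy–Schwarz inequality.

For the third, (2.2) gives $|G^1_{0y}(\tau)|\le C/[1+\min(\tau,\beta-\tau)]$. The resolvent identity and (2.8) give

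$$|(G-G^1)_{0y}(\omega)|\le\frac{CV^2}{1+|\omega|}+\frac{CT}{|\omega|}.$$

Hence $\int|(G-G^1)_{0y}|^2d\tau\le C(V^4+T)\le CT$, and the $L^1$ norm of this difference is at most $C$.

Write $\|g\|_2^2=T\int_0^\beta|g|^2d\tau$ and define symmetric line weights

$$w_{xy}=(\beta V^2)^2\Big[\sum_{|j|\le r}\big(\|G_{x,y+j}\|_2^2+\|G_{y,x+j}\|_2^2\big)+\delta_{xy}\sup_\tau|G_{00}-G^0_{00}|^2\Big].$$

By (4.2) there is a constant $C_1$ with

$$\sum_ye^{2\gamma|x-y|}w_{xy}\le C_1\theta.\tag{4.3}$$

This identifies $\theta$ as the small parameter.

### B. Fixed Point

A line contributes $\sqrt{w_{xy}}$, whose lattice sum need not be small. A skeleton, however, contains two spanning trees with no common line, so only sums of $w$ occur. Appendix B uses this to bound the contributions of order $n$:

$$|\Phi^{(n)}[G]|\le|\Lambda|(Cn\sqrt\theta)^n,\qquad\|\Sigma^{(n)}[G]\|\le T(Cn\sqrt\theta)^n.\tag{4.4}$$

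For $n\le K$ successive bounds decrease by at least a factor two. The holomorphic map $\Sigma\mapsto\Sigma_K[G]$ therefore sends the ball of radius $T$ into the ball of radius $CT\theta\le T/8$. By Cauchy's estimate its derivative has norm at most $1/4$ on the ball of radius $T/2$. The contraction principle proves (a).

For two admissible orders $K<K'$, the solutions $\Sigma$ and $\Sigma'$ then satisfy

$$\|\Sigma-\Sigma'\|\le T(CK\sqrt\theta)^{K+1}.\tag{4.5}$$

## V. Linked-Cluster Expansion on the Lattice

### A. Exact Remainder

From now on $G$ solves (3.1). Fredholm's formula for minors reads

$$\langle e^{-(\bar\psi,M\psi)}P\rangle_{G^0}=\det(1+G^0M)\,\langle P\rangle_{(1+G^0M)^{-1}G^0}$$

for any monomial $P$. Applying it with $M=\Sigma_1+\Sigma$ gives

$$Z=Z_K\,\Xi,\qquad\Xi=e^{-\Phi_K[G]}\Big\langle e^{:(\bar\psi,\Sigma_K[G]\psi):}\prod_x\hat z_x\Big\rangle_G.\tag{5.1}$$

The colons subtract the $G$ average. All rearrangements are justified at fixed $\Lambda$: determinants of size $n$ with bounded entries are at most $(\mathrm{const}\cdot n)^{n/2}$, while their coefficients are at most $\mathrm{const}^n/n!$.

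In $\Xi$, every skeleton and every insertion of order at most $K$ reappears with a minus sign. We call these *counterterms*.

To treat perturbations we add *probe* excursions at $x$. They carry $\psi_{x\sigma'}(\tau+l)\bar\psi_{y\sigma}(\tau)$ with $|y-x|\le r$, and both fields are counted as belonging to $x$. Their measure is $V^2d\tau\,[\delta(l-0_+)+T]\,dl$. Their $\xi_a$ is defined by subtracting the $G$ average, so $A_{aa}=0$.

A change of $h$ inserts the exponential of an equal-time probe, together with the exponential of a number linear in the change. Keeping $G$ and all counterterms fixed, every perturbation in (c) thus replaces $\hat z_x$ in (5.1) by $\hat z_x+\zeta_x$. The kernels obey

$$|\zeta_x(S)|\le\alpha\,3^{|S|},\tag{5.2}$$

where $\alpha$ tends to zero with the perturbation, uniformly in $\Lambda$ (Appendix A).

### B. The Tree Theorem

Let $Y$ be the set of sites at which $\zeta_x$ is chosen. Let $m_x$ count all excursions at $x$, including those inside counterterms. Put

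$$n=\sum_xm_x,\qquad X=Y\cup\{x:m_x>0\}.$$

Attach a factor $t$ to each excursion. Attach a factor $s_{xy}$ to each line from $x$ to $y\ne x$, also inside counterterms, and set $s_{xx}=1$. This defines

$$\Xi(t,s)=\sum_{Y,m}t^nW_{Y,m}(s),\qquad\Xi=\Xi(1,1).$$

Each $W_{Y,m}$ is a polynomial in $s$.

Let $\hat w_{xy}=e^{2\gamma|x-y|}w_{xy}/(C_1\theta)$, whose row sums are at most one. Add a point $\infty$, with $\hat w_{x\infty}=1$ for $x\in Y$ and $\hat w_{x\infty}=\eta$ otherwise. Denote by $\Theta_Y(X)$ the sum of $\prod\hat w_e$ over the spanning trees of $X\cup\{\infty\}$.

**Tree theorem.** *For $0<\eta\le1$ and $|s_{xy}|\le e^{\gamma|x-y|}$,*

$$|W_{Y,m}(s)|\le\alpha^{|Y|}\,3^{|X|}\,(CK\sqrt\theta)^n\,\eta^{-\lfloor n/(K+1)\rfloor}\,\Theta_Y(X).\tag{5.3}$$

The proof is in Appendix C. The essential feature is that $1/\eta$ is paid only once per $K+1$ excursions. If $K\ge L$, we can therefore take $\eta$ to be a power of $T$ at a constant cost per excursion.

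### C. Summation over Boxes

Assume $K\ge L$. Divide $\Lambda$ into boxes $Q$ with sides between $1/\gamma$ and $3/\gamma$, leaving any shorter side of the torus undivided. Choose $\eta=(\gamma/3)^d$. Then $\eta|Q|\le1$ and $\eta^{-1}\le C^K$.

Removing $\infty$ from a spanning tree leaves a rooted forest. Cayley's formula and $\sum_{j\ge1}j^{j-1}e^{-j}/j!=1$ therefore give

$$\sum_{X\subset\Lambda'}e^{-|X|}\Theta_\emptyset(X)\le e^{\eta|\Lambda'|}\qquad(\Lambda'\subset\Lambda).\tag{5.4}$$

Fix a small constant $\epsilon>0$, and take

$$|t|\le t_0:=\frac{c_2}{K\sqrt\theta},\qquad\alpha\le c_2\eta.$$

Since $\Theta_Y\le\eta^{-|Y|}\Theta_\emptyset$, the sum of $|t^nW_{Y,m}|$ at fixed $X$ is at most $(\epsilon/e)^{|X|}\Theta_\emptyset(X)$ if $c_2$ is small enough. The constant $c$ in the Theorem is chosen last, so that $t_0\ge2$.

For a set $\Gamma$ of boxes, let $F_\Gamma(s)$ be the sum of the terms whose $X$ meets exactly these boxes. By (5.4),

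$$|F_\Gamma(s)|\le(e\epsilon)^{|\Gamma|}.\tag{5.5}$$

Now set $s_{xy}=1$ within each box, and use one variable $s_{QQ'}$ for all lines between $Q$ and $Q'$. The bound (5.5) holds for $|s_{QQ'}|\le e^{\gamma\,\mathrm{dist}(Q,Q')}$. If all variables between two groups of boxes vanish, $F_\Gamma$ factorizes, because determinants become block diagonal and counterterms are connected.

For each variable, write evaluation at one as evaluation at zero plus a difference. This expands $F_\Gamma(1)$ over graphs on $\Gamma$, with weights that factorize over connected components. Let $\phi(\Gamma)$ be the sum over connected graphs. Then

$$\Xi(t,1)=\sum_{\{\Gamma_i\}\ \text{disjoint}}\ \prod_i\phi(\Gamma_i).$$

Order the edges, and group the connected graphs by their minimal spanning tree, as in Penrose's identity [15]. Each group consists of a tree together with an arbitrary subset of certain further edges. Its sum applies differences on the tree edges and sets every other variable to zero or one. Schwarz's lemma in each tree variable gives

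$$|\phi(\Gamma)|\le(e\epsilon)^{|\Gamma|}\sum_{\text{trees on }\Gamma}\ \prod_{QQ'}2e^{-\gamma\,\mathrm{dist}(Q,Q')}.$$

Let $D(\Gamma)$ be $\gamma/2$ times the diameter of $\bigcup\Gamma$. For every tree it is at most $C|\Gamma|+\frac\gamma2\sum\mathrm{dist}(Q,Q')$. Also $\sum_{Q'}e^{-\gamma\,\mathrm{dist}(Q,Q')/2}\le C$. For small $\epsilon$, Cayley's formula yields

$$\sum_{\Gamma\ni Q}|\phi(\Gamma)|\,e^{|\Gamma|+D(\Gamma)}\le\sum_{j\ge1}(C\epsilon)^j\le1.\tag{5.6}$$

Under condition (5.6), the theorem of Kotecký and Preiss [16] states the following. The function $\Xi(t,1)$ is nonzero, and its logarithm is an absolutely convergent sum over clusters of overlapping sets $\Gamma_i$. The absolute values of the clusters containing a given box sum to at most one, even with the extra weight $\exp\sum_iD(\Gamma_i)$.

Consequently $|\ln\Xi|\le|\Lambda|$, and the clusters containing both $x$ and $y$ contribute at most $e^{-\gamma|x-y|/2}$. Cauchy's estimate completes the proof of (c).

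### D. Error Bounds

First let $K\ge L$. Without perturbations, all terms with $1\le n\le K$ cancel (Appendix C.1). Thus $\ln\Xi(t,1)=O(t^{K+1})$, and Schwarz's lemma gives $|\ln\Xi|\le|\Lambda|t_0^{-K-1}$. This is the first part of (3.3).

Next insert $\exp[bV^2T\int e^{i\omega l}\xi_a\,d\tau\,dl]$ for a probe with fixed $x,y$ and $\sigma=\sigma'$. Then

$$\partial_b\ln\Xi\big|_{b=0}=V^2\big[G^{\rm ex}_{xy}(\omega)-G_{xy}(\omega)\big].$$

For $|t|\le t_0$ the corresponding derivative is at most $C/\eta$, by the cluster bound and Cauchy's estimate. It is $O(t^{K+2})$ by Appendix C.1. At $t=1$ it is therefore at most $C\eta^{-1}t_0^{-K-2}$. Since

$$\eta^{-1}V^{-2}t_0^{-1}\le C\beta^dK\sqrt{\beta L}\le C^K,$$

the second part of (3.3) follows.

For $K<L$, compare with $K'=\lceil L\rceil+1$. On the ball of radius $T/2$, both $G_{xy}(\omega)$ and $|\Lambda|^{-1}$ times (3.2) are Lipschitz functions of $\Sigma$ with constant $C\beta$. For $G$ this follows from (4.1), and for $\Phi_K$ from (4.4) and Cauchy's estimate. The other terms of (3.2) have the variation $\mathrm{Tr}\,\Sigma G\,\delta\Sigma\,G$, which is at most $C|\Lambda|L\|\delta\Sigma\|$ by (4.1).

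Equation (4.5) and the bound (4.4) on $\Phi_{K'}-\Phi_K$ now transfer (3.3) from $K'$ to $K$. This proves (b).

## VI. Relation to the RKKY Interaction

Take $K=\lceil L\rceil+1$ and add $-T(b_xS^z_x+b_yS^z_y)$ to $H$. The left side of (3.4) equals $\partial_{b_x}\partial_{b_y}\ln\Xi$ at $b=0$. For $|t|\le t_0$ this derivative is at most $C\eta^{-2}$. Its Taylor terms of order above $K$ thus contribute at most $(CK\sqrt\theta)^{K+1}$.

First derivatives in $b$ vanish by spin reversal, and $\Xi=1+O(t^{K+1})$ at $b=0$. The coefficient of order $n\le K$ is therefore the sum of the $W_{Y,m}(1)$ of that order, with $Y=\{x,y\}$ and $\zeta=\partial_b\hat z$. This choice satisfies (5.2) with $\alpha=1$.

For $n\le K$ we may let $\eta\to0$ in (5.3). Only forests rooted at $x$ and $y$ remain. Their sum over sets with $|X|\le n+2$ is at most $e^{n+2}$, as in (5.4). Each $X$ admits at most $2^{2n+2}$ choices of $m$. All orders $n\ge3$ together are consequently $O(L^3\theta^{3/2})$.

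Because $\zeta(\emptyset)=0$, the only term with $n\le2$ has one excursion $a$ at $x$ and one excursion $a'$ at $y$. By Appendix A, for $\sigma=\sigma'=\pm1$,

$$\zeta(a)=\pm\frac\sigma4\big[1+O(V^2+T+Tl)\big],\tag{6.1}$$

with the upper sign for the empty type. The kernel is odd under spin reversal and vanishes for $\sigma\ne\sigma'$.

The spin sum removes $A_{aa}A_{a'a'}$. In $-A_{aa'}A_{a'a}$ the lower sign in (6.1) cancels the sign in the definition of $\psi_a$. Integration gives

$$-\frac{V^4}8\sum_\omega J(\omega)^2G_{xy}(\omega)G_{yx}(\omega)+O\big(\theta(V^2+T)\big).$$

The error includes the effects of $E$ and of the restriction $l<\beta$. It is bounded using $V^4\sum_\omega|G_{xy}|^2\le C\theta$.

Finally, (a) and the resolvent identity give $|G_{xy}(\omega)-G^0_{xy}(\omega)|\le CV^2/|\omega|$. By Cauchy–Schwarz, replacing $G$ by $G^0$ costs at most $CV^4\cdot\beta V^2\sqrt{\beta L}\le C\theta^{3/2}$. This proves (d).

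The leading term of (3.4) has the form $\beta V^4I_{xy}$, where $I_{xy}$ is proportional to the usual RKKY coupling with its superexchange part. The error is $o(\beta V^4)$ when $T\to0$ and $\beta V^4L^9\to0$. The left side of (3.4) never exceeds $1/4$ in modulus. If $I_{xy}$ stays away from zero, this asymptotic form must therefore fail for $\beta V^4\to\infty$. In this sense the power $V^4$ is optimal.

## VII. Summary and Conclusions

A self-consistent expansion around the atomic limit, based on Wick's theorem and free of auxiliary particles, has been established for the Anderson lattice. Compared with Ref. [6], it has unrestricted lattice sums and a convergent linked-cluster expansion for the remainder. It treats finite $U$ without a truncated canonical transformation, and its $\Phi$-derivable approximations obey the error bound (3.3). It follows that any magnetic ordering temperature is at most $CV^4|\ln V|^3$, in every dimension and for every band satisfying (2.2).

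Several questions remain open. We have not proven that order sets in at $T\sim V^4$, and the power of the logarithm may not be optimal. Convergence is shown for the remainder at fixed $K\ge L$, and not for the limit $K\to\infty$. Optimizing $K$ in (3.3) gives an error $\exp(-c/\sqrt\theta)$. The estimates concern imaginary frequencies, and the Kondo temperature lies far below their range.

## Appendix A: Local Vertices

Insert $\psi_a\bar\psi_a=\xi_a+\langle\psi_a\bar\psi_a\rangle_{G^0}$ into (2.4). For either type, the sum of $O_a$ over $\sigma=\sigma'$ is the identity. Tadpoles are therefore spinless, non-overlapping intervals of weight

$$g(l)=V^2\big[e^{-\Delta_0l}G^0_{00}(l)-e^{-\Delta_2l}G^0_{00}(-l)\big],\qquad0<g(l)\le2V^2e^{-\Delta l}.$$

Define $E>0$ by $E=\int_0^\beta g(l)e^{-El}dl$. Write the sum over tadpole configurations inside an interval of length $u$ as $e^{Eu}p(u)$.

Consider a process that starts with a gap and then alternates between tadpoles and gaps. Gap lengths have density $Ee^{-El}$, and tadpole lengths have density $g(l)e^{-El}/E$. Multiplying these densities shows that $p(u)$ is the probability of being in a gap at time $u$. Tadpoles start at a rate at most $E$, so

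$$0\le1-p(u)\le\int_0^\beta l\,g(l)\,dl\le CV^2.\tag{A1}$$

This gives (2.5), with

$$k(S)=\frac{\chi(S)}q\prod_{\text{gaps of }S}p(\text{gap length})\qquad(S\ne\emptyset),$$

$$q=2p(\beta)+2\int_0^\beta l\,g(l)e^{-El}p(\beta-l)\,dl+e^{-\beta E}\big(e^{-\beta\Delta_0}+e^{-\beta\Delta_2}\big).\tag{A2}$$

The second term of $q$ accounts for a tadpole covering time zero. In particular $q\ge1$ and $q=2+O(V^2+T)$. The first cumulant yields

$$\Sigma_1(\omega)=\frac{V^2}q\int_0^\beta p(\beta-l)e^{-El}\big[e^{-(\Delta_0+i\omega)l}-e^{-(\Delta_2-i\omega)l}\big]dl,\tag{A3}$$

which implies (2.8).

*Cumulants.* A set of size $n$ has at most $2^nn!$ ordered partitions. This proves (2.6), and the same bound for the kernel $k^{-1}$ of the reciprocal series. Put

$$\varrho(S)=\sum_\sigma k(S\cup a_{\sigma\sigma})-k(S).$$

By (A1) and (A2), $|\varrho(S)|\le C(V^2+T)+\mathbf 1(a\text{ overlaps }S)$, also for $S=\emptyset$. The logarithmic derivative of the series gives

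$$\kappa(S\cup a)=\sum_{S'\subset S}k(S'\cup a)\,k^{-1}(S\setminus S').$$

After the spin sum, the first factor may be replaced by $\varrho(S')$, because the convolution of $k$ and $k^{-1}$ vanishes for $S\ne\emptyset$. This proves (2.7).

*Perturbations.* For fixed $S$, all tadpole configurations have the same sign, so they define a probability distribution. Deleting tadpoles preserves admissibility, so its correlation functions are at most $\prod g(l_i)$. The number $N$ of tadpoles thus obeys

$$\langle(1+\vartheta)^N\rangle\le e^{C\vartheta\beta V^2}\qquad(\vartheta\ge0),$$

and their mean total length is at most $C\beta V^2$.

Suppose the atomic levels change by at most $\vartheta T$, and $V^2$ by at most $\vartheta V^2$, with $\vartheta\le1$. Keeping $q,E,\nu$ fixed, $k(S)$ changes by at most

$$(1+\vartheta)^{|S|}e^{\vartheta+C\vartheta\beta V^2}-1.$$

This is $2^{|S|}$ times a quantity that tends to zero with $\vartheta$, uniformly in $S$. Multiplying by the inverse exponential of the unperturbed first cumulant and by the probe exponential gives (5.2). For the sources $b$ of Sects. V D and VI one may take $\alpha=C|b|$.

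Finally, $\partial_bk(S)$ is $k(S)$ times the mean time average of $S^z$. For a single excursion, the moment is absent during a mean fraction $Tl+O(V^2)$ of the time. This gives (6.1).

## Appendix B: Bound on Skeletons

We use Edmonds' theorem [17] in the following form. Let $I_1,I_2$ be nonempty vertex sets of a directed multigraph. Suppose every nonempty set $B$ is entered by at least $\#\{i:I_i\cap B=\emptyset\}$ lines. Then there are two spanning forests with no common line, directed away from the root sets $I_1$ and $I_2$.

*Lattice sums.* Delete any two lines of a skeleton, and take the vertices they enter as the two roots. Edmonds' condition holds, since every nonempty proper set was entered by at least two lines. The remaining lines thus contain two disjoint spanning trees.

Let $w'\ge0$ be a matrix on a set $X$ of sites, not necessarily symmetric, with row sums at most $\theta'$. Consider a skeleton with at most two lines deleted and $j$ lines left. Apply Cauchy–Schwarz to the two trees, sum each tree from its leaves, and bound every other line by $\sqrt{\theta'}$. For $\varphi\ge0$ this gives

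$$\sum_{\text{sites in }X}\varphi(y)\prod_{\text{lines}}\sqrt{w'}\le(\theta')^{j/2}|X|^{1/2}\Big(\sum_{y\in X}\varphi(y)^2\Big)^{1/2}.\tag{B1}$$

Here $y$ is the site of the first root. For an insertion it can be taken to be the site of the entry.

*Time integrals.* Fix sites, spins and lengths. The lines form cycles of excursions, and one path in the case of an insertion. The time average of $\prod|A|$ factorizes along the path. On a cycle of length at least two it is at most $\prod\|A\|_2$, by Cauchy–Schwarz between one line and the remaining path. A factor $A_{aa}$ is bounded by its supremum. Each line therefore contributes at most $\sqrt w/(\beta V^2)$, and each excursion at most $C\beta V^2$.

*Counting.* By (2.6), the vertex bounds summed over partitions give at most $C^nn!$. There are $n!$ permutations, at most $n$ lines to open, and a prefactor $1/n!$. The total is at most $(Cn)^n$. With (B1) this proves the first bound in (4.4).

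For the second, take $w'_{xy}=e^{2\gamma|x-y|}w_{xy}$. Either spanning tree then supplies the exponential weight in $\|\Sigma\|$. The norm is bounded by the sum over all sites and times, divided by $\beta|\Lambda|$. There are two cases.

If entry and exit are different excursions, the path between them contains a line. Bound its time average by $CLT$, using the last estimate in (4.2), and delete it in (B1). This gives

$$T(Cn)^n(\beta V^2)^2LT\,\theta^{(n-2)/2}=T(Cn)^n\theta^{n/2}.$$

If entry and exit are the same excursion $a$, no internal line depends on its time. Conservation of $S^z$ and spin-reversal symmetry allow its vertex to be replaced by half the spin sum in (2.7). Averaging the overlap indicator over $\tau_a$ gives at most $T\sum_{a'}(l_a+l_{a'})$, which is integrable against the exponentials in $\nu$. The result is at most

$$T(Cn)^n\beta V^2(V^2+T)\,\theta^{(n-1)/2}.$$

Since $\beta V^4+V^2\le2\sqrt\theta$, this proves (4.4).

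## Appendix C: The Tree Theorem

### 1. Cancellation

In a directed multigraph with equal in- and out-degrees, call a nonempty vertex set *minimal* if it has $\mathrm{out}\le1$ and no nonempty proper subset does. Distinct minimal sets are disjoint. Indeed, $2\,\mathrm{out}$ is the undirected cut function, and hence

$$\mathrm{out}(B\setminus B')+\mathrm{out}(B'\setminus B)\le\mathrm{out}(B)+\mathrm{out}(B').$$

For distinct intersecting minimal sets, the left side would be at least four and the right side at most two.

In a diagram, the minimal sets of cumulant vertices with $\mathrm{out}=0$ are precisely the skeleton components. Those with $\mathrm{out}=1$ are precisely the insertions. To see the latter, join the exit to the entry. Of any proper subset and its complement within the set, one does not contain the exit, and its outgoing lines are unchanged. Minimality therefore makes the closed diagram a skeleton. Conversely, opening a skeleton cannot lower $\mathrm{out}$ for any proper subset.

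Now expand $W_{Y,m}$ into labelled diagrams. Resolve each $\hat z_x$ into cumulant vertices, and keep each $\zeta_x$ as a single vertex. Every term is a diagram together with a family of minimal sets flagged as counterterms. Each flag contributes $-1$ and otherwise leaves the weight unchanged. The permutation signs agree, because the full permutation is the product of the closed skeleton permutations and the permutation in the determinant. The colons in (5.1) exclude closing an insertion on itself.

Suppose a nonempty set of sites $B\subset X\setminus Y$ carries at most $K$ excursions and is left by at most one line. The vertices at these sites contain a minimal set. Choose one by a rule that ignores the flags. It is either flagged already or disjoint from all flagged sets. Switching its flag is a sign-reversing involution. We conclude:

> A monomial $\prod s_{xy}^{N_{xy}}$ occurs in $W_{Y,m}$ only if every nonempty $B\subset X\setminus Y$ with $\sum_{x\in B}m_x\le K$ is left by at least two lines of $N$.

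For $Y=\emptyset$, the choice $B=X$ shows that all terms with $1\le n\le K$ vanish.

For the probe derivative in Sect. V D, treat the probe as a separate vertex and resolve all $\hat z_x$. The other excursions form a set with $\mathrm{out}\le1$. The same involution applies when they number between 1 and $K$. If there are none, the term vanishes because $A_{aa}=0$. The derivative is thus $O(t^{K+2})$.

For a surviving monomial, regard $N$ as a multigraph on $X$. It has equal in- and out-degrees. Each of its minimal sets meets $Y$ or carries more than $K$ excursions. Choose one root in each, lying in $Y$ when possible. At most $\lfloor n/(K+1)\rfloor$ roots lie outside $Y$.

Every nonempty set without a root is left by at least two lines. By Edmonds' theorem with directions reversed, $N$ contains two spanning forests with no common line, both directed towards these roots.

### 2. A Time-Averaged Hadamard Inequality

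Let the times $\tau_a$ be independent and uniform on the circle. Suppose $|A_{ab}|$ depends only on $\tau_a-\tau_b$. Then

$$\mathbb E|\det A|\le\prod_a\Big[2\Big(\sum_{b\ne a}\|A_{ab}\|_2^2\Big)^{1/2}+|A_{aa}|\Big].\tag{C1}$$

To prove this, put $P_a^-=\sum_{b<a}|A_{ab}|^2$ and $P_a^+=\sum_{b>a}|A_{ab}|^2$. Hadamard's inequality gives

$$|\det A|\le\prod_a\Big(\sqrt{P_a^-}+\sqrt{P_a^+}+|A_{aa}|\Big).$$

Expand the product, and separate the $P^-$ factors from the $P^+$ factors by Cauchy–Schwarz. In a product of $P^-$ factors, the time with the largest index occurs in only one factor. Averaging over it replaces that factor by the constant $\sum_{b<a}\|A_{ab}\|_2^2$. Continue downwards, and treat the $P^+$ factors in the opposite order. Resumming gives (C1).

### 3. A Bound without Spatial Decay

We claim that

$$|W_{Y,m}(s)|\le\alpha^{|Y|}(CK\sqrt\theta)^n\quad\text{if}\quad\sum_{y\in X}|s_{xy}|^2w_{xy}\le3C_1\theta\ \text{ for all }x\in X.\tag{C2}$$

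Here we keep the kernels of $\hat z_x$ and $\zeta_x$ unresolved, and bound them by $2^{|S|}$ and $\alpha3^{|S|}$. Wick's theorem produces a determinant. It has one row and one column for each excursion outside counterterms, and for each counterterm insertion. Each such object has one overall time, to which (C1) applies.

At most $m_y$ columns belong to the site $y$. Extract a factor $\sqrt{m_y}$ from each of them. Every row factor in (C1) is then at most $C\sqrt\theta/(\beta V^2)$. An object with its column at $y$ thus contributes at most $C\sqrt{\theta m_y}/(\beta V^2)$.

Multiply $W_{Y,m}$ by $u^n$, assigning a factor $u>0$ to each excursion. The bound is now a product over the objects and the vacuum counterterms. Drop the constraint on the multiplicities, retaining only that all sites lie in $\{x:m_x>0\}$, a set of size at most $n$. The factorials then give

$$u^n|W_{Y,m}|\le\alpha^{|Y|}\exp\Big[Cu\sqrt\theta\sum_x\sqrt{m_x}+2n\sum_{j=2}^K(Cju\sqrt\theta)^j\Big].$$

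The first term comes from single excursions. The second comes from the two kinds of counterterms, by the time and counting estimates of Appendix B. In (B1) we have used $w'=|s|^2w$, with $\varphi(y)=\sqrt{m_y}$ for insertions and $\varphi=1$ for vacuum counterterms.

If $u$ is a sufficiently small constant divided by $K\sqrt\theta$, the exponent is at most $n$. This proves (C2).

### 4. Amplification by Effective Resistances

Regard the $\hat w_e$ as conductances on $X\cup\{\infty\}$. Let $v_e\in\mathbb R^X$ be the incidence vector of the edge $e$, with the component at $\infty$ omitted. Put

$$\mathcal L=\sum_e\hat w_ev_ev_e^{\mathsf T},\qquad R_e=v_e^{\mathsf T}\mathcal L^{-1}v_e.$$

The matrix-tree theorem gives $\det\mathcal L=\Theta_Y(X)$. Moreover $\sum_e\hat w_eR_e=|X|$ and $R_e\le1/\hat w_e$.

The incidence matrix of a spanning tree has determinant $\pm1$. Hadamard's inequality for the Gram matrix of the vectors $\mathcal L^{-1/2}v_e$ therefore gives

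$$\prod_{e\in\text{tree}}R_e\ge\frac1{\Theta_Y(X)}.\tag{C3}$$

Define

$$M_x=1+\sum_{y\in X\setminus x}\hat w_{xy}R_{xy},\qquad\lambda_{xy}=\max\big(1,R_{xy}/M_x\big)^{1/2}\quad(x\ne y).$$

Since $\sum_xM_x\le3|X|$, we have $\prod_xM_x\le3^{|X|}$. Also $\sum_{y\ne x}\lambda_{xy}^2\hat w_{xy}\le2$. Hence (C2) applies whenever the line variables have moduli at most $\lambda_{xy}e^{\gamma|x-y|}$.

Take a surviving monomial $N$ and its two forests from part 1. In each forest every site has at most one outgoing line. Joining the roots to $\infty$ turns it into a spanning tree. The added edges have resistance at most $1$ for roots in $Y$, and at most $1/\eta$ for the others. As all $\lambda_{xy}\ge1$, applying (C3) to both forests yields

$$\prod_{x\ne y}\lambda_{xy}^{N_{xy}}\ \ge\ \lambda_*:=\frac{\eta^{\lfloor n/(K+1)\rfloor}}{3^{|X|}\,\Theta_Y(X)}.\tag{C4}$$

Finally fix $|s_{xy}|\le e^{\gamma|x-y|}$ and consider

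$$\Psi(z)=\lambda_*^{\,z}\,W_{Y,m}\big((s_{xy}\lambda_{xy}^{1-z})_{x\ne y}\big).$$

This is a finite sum of exponentials in $z$, each bounded on $\operatorname{Re}z\ge0$ by (C4). On the imaginary axis, (C2) gives $|\Psi|\le\alpha^{|Y|}(CK\sqrt\theta)^n$. The maximum principle for bounded holomorphic functions on a half-plane gives the same bound at $z=1$. Since $\Psi(1)=\lambda_*W_{Y,m}(s)$, this is (5.3). ∎

Two disjoint connected spanning subgraphs have been used to estimate individual diagrams before, for example in the theory of random band matrices [18]. The rescaling in part 4 was suggested by the entropy bounds for spanning trees and matroid bases in [19].
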